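\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\tA}{\widetilde{\mathbb{A}}}
\newcommand{\txi}{\widetilde{\xi}}

\title[Boundary qKZ equations and the quantum plane]{Boundary quantum Knizhnik-Zamolodchikov equations and the quantum plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Reshetikhin, Stokman and Vlaar solved the boundary quantum Knizhnik-Zamolodchikov equations for Verma modules and diagonal K-operators by contour integrals of boundary Bethe vectors. We give a short proof of their theorem. The difference equations follow from one contour shift in a single variable and one $q$-commutation relation in a shuffle algebra. The same relation evaluates the leading coefficients of the solutions. The integrals form a basis of solutions exactly when none of these coefficients vanishes.
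\end{abstract}
\maketitle

\section{Introduction}

Cherednik \cite{Ch} extended the quantum Knizhnik-Zamolodchikov (qKZ) equations of \cite{FR} to general affine root systems. In type C one obtains the boundary qKZ equations. They describe the transport of one site of a spin chain to both ends of the chain and back, and they govern correlation functions of models with a reflecting boundary \cite{JKKMW}.

For quantum affine $\mathfrak{sl}_2$ and diagonal K-operators, Reshetikhin, Stokman and Vlaar built solutions from Sklyanin's Bethe vectors \cite{Sk}. They found bilateral series in \cite{RSV,RSV2} and contour integrals in \cite{RSV3}, in parallel with the type A theory of Tarasov and Varchenko \cite{TV}. The proof in \cite{RSV3} rests on \cite[Section 7]{RSV2}, where the two sides of the equations are expanded over signs and subsets, and matched after shifting variables in selected terms. It also uses a closed formula for all coordinates of the Bethe vectors, and a $q$-Selberg integral quoted from \cite{TV}.

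\subsection{Summary of main results}
We reprove the main theorem of \cite{RSV3}, stated below as Theorem \ref{thm:main}, without these three inputs. We assume only the standard properties of R- and K-operators listed in Section \ref{sec:RK} and the textbook formulas \eqref{ABA} of the algebraic Bethe ansatz.

The main step concerns the second boundary. Integration against the weight function defines a linear functional on shuffle products, and the equation to be proved compares two of its values. Both are special cases of
\[
E(c_0,\ldots,c_{d-1})=\langle \sigma_{c_0}*\cdots*\sigma_{c_{d-1}}*Q\rangle,
\]
where the $\sigma_c$ are linear elements of a quantum plane. One contour shift shows that $E$ has a zero in $c_0$, and the quantum plane relation carries this zero to every other $c_j$. The zeros determine $E$ up to a constant, and the ratio of the two values is the eigenvalue of the K-operator.

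The asymptotics are computed for a single Bethe operator, which tends to a scalar multiple of the lowering operator at one site. The remaining $q$-Selberg integral is a second short computation in the quantum plane.

The statement in \cite{RSV3} needs two small corrections to the leading coefficient, and its completeness assertion fails for special parameters. We prove the corrected formula and a necessary and sufficient condition for completeness; see Remark \ref{rem:corr}.

Several ingredients are borrowed. The reduction to one boundary is that of \cite{RSV,RSV2}, and our contour shift has its prototype in the one-variable example of \cite[Section 3.3]{RSV}. Continuation from small step sizes is used in \cite{RSV3}. The decompositions in Proposition \ref{prop:Bethe} are known \cite{IK,KKMNST,RSV}; we include proofs. Shuffle products of this kind appear in \cite{FO} and, as products of weight functions, in \cite{TV}. Obtaining two-term relations from exact differences is Aomoto's method \cite{Ao}; see \cite{IF} for a recent application. Our evaluation of the $q$-Selberg integral follows the plan of \cite[Appendix D]{TV}, a recurrence followed by induction on the dimension. What we add is the use of the quantum plane in place of the combinatorial identities, and the treatment of the asymptotics at the level of operators.

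\subsection{Outline}
Section \ref{sec:data} fixes the equations and introduces the shuffle product. Section \ref{sec:int} defines the integrals and states the theorem, whose four parts are proved in Section \ref{sec:proof}. Appendix \ref{app:Selberg} evaluates the $q$-Selberg integral and Appendix \ref{app:Bethe} proves the decompositions of the Bethe vectors.

\section{Integrable data and the shuffle product}\label{sec:data}

Fix $N\geq1$, $M\geq0$, $\bm\ell\in\C^N$ and $\eta,\tau,\xi_\pm\in\C$, with $\Re(\tau)<0$ and $\e^\eta$ not a root of unity. We abbreviate
\begin{gather*}
[x]=\sinh(x),\qquad f(x)=\frac{[x+\eta]}{[x]},\qquad \lambda_s=\ell_s\eta,\qquad \kappa=\e^{2\eta},\\
q=\e^\tau,\qquad p=q^2,\qquad \txi_+=\xi_+-\tfrac{\eta}{2}-\tfrac{\tau}{2},\qquad \txi_-=\xi_--\tfrac{\eta}{2}.
\end{gather*}
Put $(z)_\infty=\prod_{m\geq0}(1-p^mz)$ and $\theta(z)=(z,p/z)_\infty$, so that $\theta(z/p)=-(z/p)\theta(z)$. Several arguments in $(\,\cdot\,)_\infty$ indicate a product, and so does a sign $\pm$ in the argument of a scalar function.

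\subsection{R-, L- and K-operators}\label{sec:RK}
The facts in this subsection can be found in \cite[Sections 2 and 4]{RSV2}. Let $V^\ell=\bigoplus_{d\geq0}\C v_d$ be the Verma module of highest weight $\ell$ over quantum $\mathfrak{sl}_2$. Put $V^{\bm\ell}=V^{\ell_1}\otimes\cdots\otimes V^{\ell_N}$ and $\Omega=v_0\otimes\cdots\otimes v_0$. The tensor factors are called sites, and subscripts on operators indicate the sites on which they act.

The R-operator $R_{rs}(x)$ of quantum affine $\mathfrak{sl}_2$ on $V^{\ell_r}\otimes V^{\ell_s}$ is normalized to fix $v_0\otimes v_0$. It preserves each total weight space, is rational in $\e^x$ there, and satisfies $R_{rs}(x)^{-1}=R_{sr}(-x)$.

The L-operator $L_s(x)$ acts on $\C^2\otimes V^{\ell_s}$ and satisfies $L_s(x)^{-1}=L_s(-x)$. Writing $\lambda=\lambda_s$, the four entries of $L_s(-z-\frac\eta2)$ send $v_d$ to
\begin{equation}\label{L}
\frac{1}{[z-\lambda]}
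\begin{pmatrix}
[z-\lambda+d\eta]\,v_d & -\e^{(d+\frac12)\eta-\lambda}[\eta]\,v_{d+1}\\[3pt]
-\e^{\lambda-(d-\frac12)\eta}\frac{[d\eta][2\lambda-(d-1)\eta]}{[\eta]}\,v_{d-1} & [z+\lambda-d\eta]\,v_d
\end{pmatrix}.
\end{equation}
It obeys the RLL relation for the six-vertex R-matrix with weights $[x+\eta]$, $[x]$, $[\eta]$.

The diagonal K-operators are
\begin{equation}\label{K}
K_s(x;\xi)v_d=\prod_{j=1}^d\frac{[\xi-x+\lambda_s+(\frac12-j)\eta]}{[\xi+x+\lambda_s+(\frac12-j)\eta]}\;v_d .
\end{equation}
On $\C^2$ we put $\overline K(x)=\mathrm{diag}\bigl(1,[\xi_--x]/[\xi_-+x]\bigr)$. We need the Yang-Baxter and reflection equations in the form
\begin{align}
R_{rs}(t-t')L_s(x-t')L_r(x-t)&=L_r(x-t)L_s(x-t')R_{rs}(t-t'),\label{YB}\\
K_r(t;\xi_-)L_r(x+t)\overline K(x)L_r(x-t)&=L_r(x-t)\overline K(x)L_r(x+t)K_r(t;\xi_-).\label{RE}
\end{align}

\subsection{Boundary qKZ equations}
Let $\bm e_1,\ldots,\bm e_N$ be the standard basis of $\C^N$. The boundary qKZ equations for a meromorphic function $\Psi$ on $\C^N$ with values in $V^{\bm\ell}$ read
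\begin{equation}\label{bqKZ}
\Psi(\bm t+\tau\bm e_r)=\mathcal A_r(\bm t)\Psi(\bm t),\qquad 1\leq r\leq N,
\end{equation}
where
\begin{equation}\label{transport}
\begin{aligned}
\mathcal A_r(\bm t)={}&R_{r\,r+1}(t_r-t_{r+1}+\tau)\cdots R_{rN}(t_r-t_N+\tau)\,K_r(t_r+\tfrac\tau2;\xi_+)\\
&\times R_{Nr}(t_N+t_r)\cdots R_{r+1\,r}(t_{r+1}+t_r)\\
&\times R_{r-1\,r}(t_{r-1}+t_r)\cdots R_{1r}(t_1+t_r)\\
&\times K_r(t_r;\xi_-)\,R_{1r}(t_1-t_r)^{-1}\cdots R_{r-1\,r}(t_{r-1}-t_r)^{-1}.
\end{aligned}
\end{equation}
Let $I_{M,N}$ be the set of integer tuples $\bm k$ with $1\leq k_1\leq\cdots\leq k_M\leq N$. Put $n_{\bm k}(r)=\#\{i\,|\,k_i=r\}$ and $\Omega_{\bm k}=v_{n_{\bm k}(1)}\otimes\cdots\otimes v_{n_{\bm k}(N)}$. These vectors form a basis of a weight space $V^{\bm\ell}(M)$, which is preserved by every factor in \eqref{transport}.

\subsection{The shuffle product}
For symmetric meromorphic functions $P$ and $Q$ of $m$ and $n$ variables, one of which may be vector-valued, define
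\[
(P*Q)(y_1,\ldots,y_{m+n})=\sum_{J,I}P(\bm y_J)Q(\bm y_I)\prod_{j\in J,\,i\in I}f(y_j-y_i).
\]
The sum runs over the decompositions $\{1,\ldots,m+n\}=J\sqcup I$ with $\#J=m$. The product is associative, since both bracketings of a triple product give the same sum over decompositions into three subsets. In a shuffle product, an expression in $y$ denotes a function of one variable.

\begin{lem}\label{lem:shuffle}
For any function $\chi$ of one variable and $c,c'\in\C$,
\begin{gather}
\chi^{*d}=d!_\eta\,\chi(y_1)\cdots\chi(y_d),\qquad d!_\eta:=\prod_{m=1}^d\frac{[m\eta]}{[\eta]}\neq0,\label{power}\\
(\e^{2y}\chi)*\chi=\kappa\;\chi*(\e^{2y}\chi),\label{plane}\\
([y+c]\chi)*([y+c']\chi)=([y+c'-\eta]\chi)*([y+c+\eta]\chi).\label{swap}
\end{gather}
\end{lem}

\begin{proof}
With $z_i=\e^{2y_i}$ we have $f(y_j-y_i)=\e^{-\eta}(\kappa z_j-z_i)/(z_j-z_i)$. The residue theorem for $\prod_{i=1}^d\frac{\kappa z-z_i}{z-z_i}\frac{\d z}{z}$ gives $\sum_j\prod_{i\neq j}f(y_j-y_i)=[d\eta]/[\eta]$, and \eqref{power} follows by induction. The quantum plane relation \eqref{plane} holds because $(z_1-\kappa z_2)f(y_1-y_2)$ is antisymmetric. For \eqref{swap}, expand both sides in $X=\e^y\chi$ and $Y=\e^{-y}\chi$ and use $X*Y=\kappa\,Y*X$.
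\end{proof}

\section{Integral solutions}\label{sec:int}

The objects defined in this section are those of \cite[Section 3]{RSV3}.

\subsection{Bethe vectors}
Put $T(x)=L_1(x-t_1)\cdots L_N(x-t_N)$ and write
\[
T(-y-\tfrac\eta2)=\begin{pmatrix}\sA(y)&\sB(y)\\ \sC(y)&\sD(y)\end{pmatrix},\qquad
\delta_s(y)=\frac{[t_s+y+\lambda_s]}{[t_s+y-\lambda_s]},\qquad \delta=\prod_{s=1}^N\delta_s .
\]
Then $\sA(y)\Omega=\Omega$ and $\sD(y)\Omega=\delta(y)\Omega$. The operators $\sB(y)$ commute, so the ordinary Bethe vector $\bB_M(\bm y)=\sB(y_1)\cdots\sB(y_M)\Omega$ is symmetric in $\bm y$.

Let $\mathcal B(x)$ be the upper right entry of $T(-x)^{-1}\overline K(x)T(x)$. The boundary Bethe vector $\beta(\bm x;\bm t)\in V^{\bm\ell}(M)$ is defined by
\begin{equation}\label{tB}
\tB(x)=\frac{\delta(-x)[\txi_--x]}{f(2x)[\eta]}\,\mathcal B(-x-\tfrac\eta2),\qquad
\beta(\bm x;\bm t)=\tB(x_1)\cdots\tB(x_M)\Omega .
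\end{equation}

\begin{prop}\label{prop:Bethe}
We have
\begin{equation}\label{onebody}
\tB(x)=\sum_{\epsilon=\pm}\epsilon\,\frac{[\txi_--\epsilon x]}{[\eta]}\,\sB(\epsilon x)\sD(-\epsilon x)
\end{equation}
and, writing $y_i=\epsilon_ix_i$ in each summand,
\begin{equation}\label{signs}
\beta(\bm x;\bm t)=\sum_{\bm\epsilon\in\{\pm\}^M}\Bigl(\prod_i\epsilon_i\frac{[\txi_--y_i]}{[\eta]}\delta(-y_i)\Bigr)\Bigl(\prod_{i<j}f(y_i+y_j)\Bigr)\bB_M(\bm y).
\end{equation}
If a prime refers to the chain with its last site removed, then
\begin{equation}\label{lastsite}
\bB_M(\bm y)=\Bigl(\prod_i\delta_N(y_i)\Bigr)\sum_{d=0}^Mb_d\,\Bigl(\bigl([y+t_N+\lambda_N]^{-1}\bigr)^{*d}*\bB'_{M-d}\Bigr)(\bm y)\otimes v_d,
\end{equation}
with constants $b_d$ depending only on $\lambda_N$ and $\eta$.
\end{prop}

The proof is in Appendix \ref{app:Bethe}. By \eqref{L}, a shift of $y$ by $\pi\sqrt{-1}$ fixes $\sD(y)$ and changes the sign of $\sB(y)$. Hence $\tB(x)$ is $\pi\sqrt{-1}$-periodic.

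\subsection{Weight functions}
Define
\begin{gather*}
F_s(x)=\frac{(\e^{-2(x-\lambda_s)})_\infty}{(\e^{-2(x+\lambda_s)})_\infty},\qquad
h(x)=(1-\e^{-2x})\frac{(p\kappa^{-1}\e^{-2x})_\infty}{(\kappa\e^{-2x})_\infty},\\
g(x)=\frac{(p\e^{2(\txi_+-x)},p\e^{2(\txi_--x)})_\infty}{(\e^{-2(\txi_++x)},\e^{-2(\txi_-+x)})_\infty}.
\end{gather*}
For $\bm k\in I_{M,N}$ put
\begin{align*}
\psi_{\bm k;i}&=\txi_++\txi_-+\tau+\lambda_{k_i}+2\sum_{s>k_i}\lambda_s-2(M-i)\eta,\\
u_{\bm k;i}(x;\bm t)&=\e^{-t_{k_i}}\theta\bigl(\e^{2(x-t_{k_i}+\psi_{\bm k;i})}\bigr)
\frac{\prod_{s>k_i}\theta(\e^{2(x-t_s-\lambda_s)})}{\prod_{s\geq k_i}\theta(\e^{2(x-t_s+\lambda_s)})},\\
\varphi_{\bm k;r}&=\prod_{i:\,k_i=r}\e^{2(\eta-\xi_+-\xi_-)+4(M-i)\eta-4\sum_{s\geq r}\lambda_s}\prod_{i:\,k_i>r}\e^{-4\lambda_r}.
\end{align*}
The function $\Phi_{\bm k}(\bm t)=\prod_r\theta(\e^{2t_r})/\theta(\varphi_{\bm k;r}\e^{2t_r})$ satisfies $\Phi_{\bm k}(\bm t+\tau\bm e_r)=\varphi_{\bm k;r}\Phi_{\bm k}(\bm t)$. The weight function is
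\[
w_{\bm k}(\bm x;\bm t)=\Phi_{\bm k}(\bm t)\prod_{i=1}^M\Bigl(g(x_i)u_{\bm k;i}(x_i;\bm t)\prod_{s=1}^NF_s(t_s\pm x_i)\Bigr)\prod_{i<j}h(x_i\pm x_j).
\]
It is $\pi\sqrt{-1}$-periodic in each $x_i$.

\begin{lem}\label{lem:w}
Put $U_j(y)=[y-\txi_+][y-\txi_-]\,\delta(-y)\prod_{i\neq j}f(y\pm x_i)$. Then
\begin{align}
w_{\bm k}(\bm x-\tau\bm e_j;\bm t)\,U_j(x_j-\tau)&=w_{\bm k}(\bm x;\bm t)\,U_j(-x_j),\label{wx}\\
w_{\bm k}(\bm x;\bm t+\tau\bm e_r)&=w_{\bm k}(\bm x;\bm t)\prod_i\frac{[t_r+\tau\pm x_i-\lambda_r]}{[t_r+\tau\pm x_i+\lambda_r]}.\label{wt}
\end{align}
\end{lem}

\begin{proof}
The definitions give
\begin{equation}\label{hshift}
h(x-\tau)f(x-\tau)=\kappa\,h(x)f(-x)
\end{equation}
and, with $\varrho=\e^{2(\tau+\txi_++\txi_-)}$,
\begin{gather*}
\frac{F_s(x-\tau)}{F_s(x)}=\e^{-2\lambda_s}\frac{[x+\lambda_s]}{[x-\lambda_s]},\qquad
\frac{u_{\bm k;j}(x-\tau;\bm t)}{u_{\bm k;j}(x;\bm t)}=\varrho\,\kappa^{-2(M-j)},\\
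\frac{g(x-\tau)}{g(x)}=\varrho^{-1}\frac{[x+\txi_+][x+\txi_-]}{[x-\tau-\txi_+][x-\tau-\txi_-]}.
\end{gather*}
In \eqref{wx} the factors $h$ contribute the constant $\kappa^2$ for each $i>j$ and $1$ for each $i<j$, so all constants cancel.

Under $t_r\mapsto t_r+\tau$, each $F_r(t_r\pm x_i)$ produces the quotient in \eqref{wt} times $\e^{4\lambda_r}$. The function $u_{\bm k;i}$ is multiplied by $1$, $\e^{2(\psi_{\bm k;i}-\lambda_r)-\tau}$ or $\e^{-4\lambda_r}$ according as $r<k_i$, $r=k_i$ or $r>k_i$. The product of all these constants is $\varphi_{\bm k;r}^{-1}$.
\end{proof}

\subsection{Integration contours}
Put $\eta_+=\max(\Re(\eta),0)$ and $\Lambda=\max_s\Re(\lambda_s)$. Let $\mathcal D^{\bm k}$ be the set of $(\bm\ell,\eta)$ such that
\[
\Re(\lambda_r)>\max\bigl(0,\tfrac12(n_{\bm k}(r)-1)\Re(\eta)\bigr)\qquad\text{for all } r.
\]
For such parameters, let $\Gamma^{\bm k}$ consist of the $\bm\gamma\in\C^M$ with $|\Re(\gamma_i)|<\Re(\lambda_{k_i})$ for all $i$ and
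\[
\Re(\gamma_i-\gamma_{i+1})\geq0,\qquad \Re(\gamma_i-\gamma_{i+1})>\Re(\eta)\qquad\text{whenever }k_i=k_{i+1}.
\]
This set has nonempty interior. The contours are
\[
C^{\bm\gamma}_{\bm k}(\bm t)=\prod_{i=1}^M\bigl(t_{k_i}+\gamma_i+\sqrt{-1}\,[0,\pi]\bigr),
\]
with every segment oriented upwards. The sector $\tA\subset\C^N$ is defined by
\begin{gather*}
\Re(t_s-t_{s+1})>2\Lambda+\eta_+\qquad(1\leq s<N),\\
\Re(t_N)>\Lambda+\max\bigl(\tfrac12\eta_+,-\Re(\txi_+),-\Re(\txi_-)\bigr).
\end{gather*}

\subsection{Main result}
Let $Q_+$ be the set of nonnegative integer combinations of $\bm e_1-\bm e_2,\ldots,\bm e_{N-1}-\bm e_N,\bm e_N$. Define
\begin{gather}
\omega_{\bm k;r}=\xi_++\xi_-+\lambda_r-n_{\bm k}(r)\eta+2\sum_{s>r}\bigl(\lambda_s-n_{\bm k}(s)\eta\bigr),\label{omega}\\
\begin{aligned}
\nu_{\bm k}={}&\bigl(-\pi\sqrt{-1}\,\e^{\xi_-}\bigr)^M\prod_{r<s}\e^{2\lambda_rn_{\bm k}(s)}\\
&\times\prod_{r=1}^N\prod_{m=1}^{n_{\bm k}(r)}
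\frac{(p\kappa^{-m},\,q\kappa^{m-1}\e^{2(-\lambda_r\pm\omega_{\bm k;r})})_\infty}{(p,\,p\kappa^{-1},\,\kappa^{m-1}\e^{-4\lambda_r})_\infty}.
\end{aligned}\label{nu}
\end{gather}
The quotient $(p\kappa^{-m})_\infty/(p\kappa^{-1})_\infty$ has only removable singularities for $\kappa\neq0$, and is read by continuity at those points.

\begin{thm}\label{thm:main}
In parts {\bf a}--{\bf c}, let $\bm k\in I_{M,N}$ and $(\bm\ell,\eta)\in\mathcal D^{\bm k}$.
\begin{enumerate}
\item[{\bf a.}] The integral
\[
\Theta_{\bm k}(\bm t)=\int_{C^{\bm\gamma}_{\bm k}(\bm t)}\frac{w_{\bm k}(\bm x;\bm t)}{\Phi_{\bm k}(\bm t)}\,\beta(\bm x;\bm t)\,\d^M\bm x
\]
is holomorphic on $\tA$ and independent of $\bm\gamma\in\Gamma^{\bm k}$.
\item[{\bf b.}] The function $\Phi_{\bm k}\Theta_{\bm k}$ extends uniquely to a $V^{\bm\ell}(M)$-valued meromorphic solution $\Psi_{\bm k}$ of \eqref{bqKZ} on $\C^N$.
\item[{\bf c.}] There is an expansion $\Theta_{\bm k}(\bm t)=\sum_{\alpha\in Q_+}L^{\bm k}_\alpha\e^{-(\alpha,\bm t)}$ with $L^{\bm k}_\alpha\in V^{\bm\ell}(M)$, normally convergent on compact subsets of $\tA$, and $L^{\bm k}_0=\nu_{\bm k}\Omega_{\bm k}$.
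\item[{\bf d.}] Let $(\bm\ell,\eta)\in\bigcap_{\bm k}\mathcal D^{\bm k}$. The $\Psi_{\bm k}$, $\bm k\in I_{M,N}$, form a basis of the $V^{\bm\ell}(M)$-valued meromorphic solutions of \eqref{bqKZ} over the field of $\tau\Z^N$-periodic meromorphic functions if and only if all $\nu_{\bm k}$ are nonzero. For fixed $\bm\ell,\eta,\xi_\pm$ this excludes at most countably many $\tau$.
\end{enumerate}
\end{thm}

\begin{rema}\label{rem:corr}
The statement in the February 2016 version of \cite{RSV3} differs in three places. Its $\nu_{\bm k}$ lacks the sign $(-1)^M$, which amounts to reversing the segments. Its $\omega_{\bm k;r}$ has an additional summand $\tau$. Its part {\bf d} omits the condition $\nu_{\bm k}\neq0$, although its proof uses that condition.

One example shows that the last two changes are necessary. Take $N=M=1$ and $\xi_++\xi_-=\eta-\frac\tau2$. Then $g=1$ and $u_{\bm k;1}=\e^{-t_1}$. By \eqref{onebody} the integrand $\e^{-t_1}F_1(t_1\pm x)\tB(x)\Omega$ is odd, periodic, and holomorphic for $|\Re(x)|<\Re(t_1+\lambda_1)$. So $\Theta_{\bm k}=0$, in agreement with \eqref{nu}. With the additional $\tau$, the last product in \eqref{nu} would equal $1$.
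\end{rema}

\section{Proof of the main result}\label{sec:proof}

In the first three subsections $\bm k$ and $(\bm\ell,\eta)\in\mathcal D^{\bm k}$ are fixed.

\subsection{Holomorphicity}\label{sec:hol}
Put $\zeta_s=\e^{t_{s+1}-t_s}$ for $s<N$ and $\zeta_N=\e^{-t_N}$. The monomials in $\bm\zeta$ are the functions $\e^{-(\alpha,\bm t)}$ with $\alpha\in Q_+$. The condition $\bm t\in\tA$ says that $\bm\zeta$ lies in a certain polydisc $\mathbb D$ centred at $0$.

Substitute $x_i=t_{k_i}+y_i$, and let $\bm y$ range over the open convex tube $\mathbb Y\supseteq\Gamma^{\bm k}$ given by
\[
|\Re(y_i)|<\Re(\lambda_{k_i}),\qquad \Re(y_i-y_j)>\Re(\eta)\quad(i<j,\ k_i=k_j).
\]

\begin{lem}\label{lem:hol}
The function $\e^{\sum_it_{k_i}}w_{\bm k}(\bm x;\bm t)/\Phi_{\bm k}(\bm t)$ and the matrix entries of the operators $\e^{-t_{k_i}}\tB(x_i)$ are holomorphic functions of $(\bm y,\bm\zeta)\in\mathbb Y\times\mathbb D$, jointly with the parameter $\tau$.
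\end{lem}

\begin{proof}
For $\bm t\in\tA$ and $\bm y\in\mathbb Y$ we have
\begin{equation}\label{ineq}
\begin{aligned}
\Re(t_s+x_i)&>\Lambda, & \Re(x_i)&>\max\bigl(-\Re(\txi_+),-\Re(\txi_-)\bigr),\\
\Re(t_s-x_i)&>\Lambda\quad(s<k_i),\quad & \Re(x_i+x_j)&>\eta_+,\\
\Re(x_i-t_s)&>\Lambda\quad(s>k_i), & \Re(x_i-x_j)&>\eta_+\quad(k_i<k_j).
\end{aligned}
\end{equation}
If $z$ is one of these six linear forms, then $\e^{-z}$ is a nonconstant monomial in $\bm\zeta$ times an exponential in $\bm y$. Writing out the theta functions gives, with $k=k_i$,
\begin{equation}\label{cancel}
\begin{aligned}
&\e^{t_k}u_{\bm k;i}(x_i;\bm t)\prod_sF_s(t_s-x_i)\\
&\quad=\frac{\theta(\e^{2(y_i+\psi_{\bm k;i})})}{(\e^{2(y_i-\lambda_k)},p\e^{-2(y_i+\lambda_k)})_\infty}
\prod_{s<k}F_s(t_s-x_i)\prod_{s>k}F_s(x_i-t_s-\tau).
\end{aligned}
\end{equation}
The functions $F_s(z)$, $F_s(z-\tau)$, $L_s(z-\frac\eta2)$ and $L_s(-z-\frac\eta2)$ are holomorphic in $\e^{-z}$ on the full disc $|\e^{-z}|<\e^{-\Lambda}$. The same holds for $g(z)$ and $h(z)$ on the discs specified by the right column of \eqref{ineq}. The coefficients $\e^{-t_k}[\txi_--\epsilon x_i]$ coming from \eqref{onebody} are polynomials in $\bm\zeta$.

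The only other factors are the fraction in \eqref{cancel}, $L_k(y_i-\frac\eta2)$, and $h(y_i-y_j)$ with $i<j$ and $k_i=k_j$. They do not involve $\bm\zeta$ and are holomorphic on $\mathbb Y$.
\end{proof}

By periodicity, the integrand of $\Theta_{\bm k}$ is a Laurent series in $\e^{2y_1},\ldots,\e^{2y_M}$ on $\mathbb Y$. For every $\bm\gamma$, the integral is $(\pi\sqrt{-1})^M$ times its constant term, and it is holomorphic in $\bm\zeta\in\mathbb D$. This proves part {\bf a}. The Taylor series in $\bm\zeta$ is the expansion in part {\bf c}.

\subsection{The difference equations}
Fix $r$. We first remove all factors of $\mathcal A_r(\bm t)$ except $K_r(t_r+\frac\tau2;\xi_+)$.

Bethe vectors can be formed for any ordering of the factors of $T(x)$. By \eqref{YB}, if site $s$ immediately follows site $s'$, then $R_{ss'}(t_s-t_{s'})$ maps the boundary Bethe vector to the one with these two sites interchanged. By \eqref{RE}, if site $r$ comes first, then $K_r(t_r;\xi_-)$ replaces $t_r$ by $-t_r$ and multiplies the vector by $\prod_i[t_r\pm x_i+\lambda_r]/[t_r\pm x_i-\lambda_r]$. This scalar comes from the factor $\delta(-x)$ in \eqref{tB}.

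Let $\beta^\flat(\bm x;t)$ be the boundary Bethe vector with site $r$ moved to the last position and $t_r$ replaced by $t$, multiplied by $\prod_i[t\pm x_i-\lambda_r]/[t\pm x_i+\lambda_r]$. Let $\mathbf R$ be the product of the R-operators in the first line of \eqref{transport}. Reading \eqref{transport} from right to left, and using \eqref{wt}, we find
\begin{equation}\label{reduce}
\begin{aligned}
\mathcal A_r(\bm t)\beta(\bm x;\bm t)&=\mathbf R\,K_r(t_r+\tfrac\tau2;\xi_+)\,\beta^\flat(\bm x;-t_r),\\
w_{\bm k}(\bm x;\bm t+\tau\bm e_r)\beta(\bm x;\bm t+\tau\bm e_r)&=w_{\bm k}(\bm x;\bm t)\,\mathbf R\,\beta^\flat(\bm x;t_r+\tau).
\end{aligned}
\end{equation}

Next we fix a contour. Choose $\bm\gamma$ and $\tau_0>0$ such that every $\bm\gamma'$ with $|\Re(\gamma'_i-\gamma_i)|<\tau_0$ for all $i$ lies in the interior of $\Gamma^{\bm k}$. Assume for now that $-\tau_0<\Re(\tau)<0$, and let $\bm t$ and $\bm t+\tau\bm e_r$ lie in $\tA$. By part {\bf a}, the contour $C=C^{\bm\gamma}_{\bm k}(\bm t)$ computes both $\Theta_{\bm k}(\bm t)$ and $\Theta_{\bm k}(\bm t+\tau\bm e_r)$. On the tube
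\begin{equation}\label{tube}
|\Re(x_i-t_{k_i}-\gamma_i)|<\tau_0\qquad(1\leq i\leq M)
\end{equation}
the function $w_{\bm k}/\Phi_{\bm k}$ is holomorphic. None of $[t_s\pm x_i+\lambda_s]$, $[t_s\pm x_i-\lambda_s]$ and $[x_i\pm x_j]$ ($i\neq j$) vanishes there, because all the arguments have nonzero real part by \eqref{ineq} and the choice of $\tau_0$.

Put
\[
c_+=t_r+\tau+\lambda_r,\qquad c_-=-t_r+\lambda_r,\qquad \sigma_c(y)=\frac{[y+c]}{[y+c_+][y+c_-]}.
\]
Let a prime refer to the chain without site $r$. For a symmetric function $P$ of $M$ variables define, now with $y_i=\epsilon_ix_i$,
\[
\langle P\rangle=\int_C\frac{w_{\bm k}(\bm x;\bm t)}{\Phi_{\bm k}(\bm t)}\sum_{\bm\epsilon}
\Bigl(\prod_i\epsilon_i\frac{[\txi_--y_i]}{[\eta]}\delta'(-y_i)\Bigr)\Bigl(\prod_{i<j}f(y_i+y_j)\Bigr)P(\bm y)\,\d^M\bm x .
\]
We apply this only to shuffle products of functions $\sigma_c$ and one $\bB'_m$. Since $|\Re(\tau)|<\tau_0$, every term of the integrand is then regular on $C$.

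When \eqref{lastsite} is inserted into \eqref{signs}, the factors $\delta_r(\pm y_i)$ of the last site cancel the normalization of $\beta^\flat$. As $\sigma_{c_-}=[y+c_+]^{-1}$ and $\sigma_{c_+}=[y+c_-]^{-1}$, we obtain
\begin{equation}\label{twosides}
\begin{aligned}
\int_C\frac{w_{\bm k}}{\Phi_{\bm k}}\,\beta^\flat(\bm x;t_r+\tau)\,\d^M\bm x&=\sum_db_d\,\langle\sigma_{c_-}^{*d}*\bB'_{M-d}\rangle\otimes v_d,\\
\int_C\frac{w_{\bm k}}{\Phi_{\bm k}}\,\beta^\flat(\bm x;-t_r)\,\d^M\bm x&=\sum_db_d\,\langle\sigma_{c_+}^{*d}*\bB'_{M-d}\rangle\otimes v_d.
\end{aligned}
\end{equation}
The next lemma is the main step of the proof.

\begin{lem}\label{lem:key}
For $0\leq d\leq M$ there is a vector $E_d$ such that, for all $c_0,\ldots,c_{d-1}\in\C$,
\begin{equation}\label{key}
\langle\sigma_{c_0}*\cdots*\sigma_{c_{d-1}}*\bB'_{M-d}\rangle=E_d\prod_{j=0}^{d-1}[c_j+\txi_+-j\eta].
\end{equation}
\end{lem}

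\begin{proof}
Let $d\geq1$. We first show that the left side vanishes at $c_0=-\txi_+$. With $Q$ the product of the remaining factors,
\[
(\sigma_{c_0}*Q)(\bm y)=\sum_j\sigma_{c_0}(y_j)\,Q\bigl((y_i)_{i\neq j}\bigr)\prod_{i\neq j}f(y_j-y_i).
\]
Fix $j$ and the signs $\epsilon_i$ with $i\neq j$. We have $\delta(-y)=-\delta'(-y)[c_+-\tau-y]/[y+c_-]$. So, up to a factor independent of $x_j$, the sum over $\epsilon_j$ contributes to the integrand
\[
\frac{w_{\bm k}(\bm x;\bm t)}{\Phi_{\bm k}(\bm t)}\bigl(G(x_j)-G(-x_j)\bigr),\qquad
G(y)=\frac{U_j(y)}{[c_++y][c_+-\tau-y]}.
\]
The denominator of $G$ takes the same value at $-x_j$ and at $x_j-\tau$. By \eqref{wx}, the contribution therefore equals $H(\bm x)-H(\bm x-\tau\bm e_j)$, where $H=G(x_j)\,w_{\bm k}/\Phi_{\bm k}$. The function $H$ is $\pi\sqrt{-1}$-periodic in $x_j$. It is holomorphic between $C$ and $C-\tau\bm e_j$, since there both $\bm x$ and $\bm x+\tau\bm e_j$ lie in the tube \eqref{tube}. By Cauchy's theorem the integral over $x_j$ is zero.

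Now suppose $c_j=j\eta-\txi_+$ for some $j$. Applying \eqref{swap} $j$ times moves the factor $\sigma_{c_j}$ to the front, where it has become $\sigma_{-\txi_+}$. So the left side of \eqref{key} vanishes again. As a function of each $c_j$ it is a linear combination of $\e^{c_j}$ and $\e^{-c_j}$, hence a multiple of $[c_j+\txi_+-j\eta]$. This proves \eqref{key}.
\end{proof}

By \eqref{K}, the eigenvalue of $K_r(t_r+\frac\tau2;\xi_+)$ on $v_d$ is
\[
\prod_{j=0}^{d-1}\frac{[c_-+\txi_+-j\eta]}{[c_++\txi_+-j\eta]}.
\]
By Lemma \ref{lem:key}, this operator maps the second line of \eqref{twosides} to the first. Together with \eqref{reduce} this gives
\begin{equation}\label{Thetaeq}
\varphi_{\bm k;r}\Theta_{\bm k}(\bm t+\tau\bm e_r)=\mathcal A_r(\bm t)\Theta_{\bm k}(\bm t).
\end{equation}

It remains to continue in $\tau$ and in $\bm t$. Both sides of \eqref{Thetaeq} are meromorphic on the set of $(\tau,\bm t)$ with $\Re(\tau)<0$ and $\bm t,\bm t+\tau\bm e_r\in\tA$. This set is defined by strict real affine inequalities, so it is open and convex. Hence \eqref{Thetaeq} holds for all $\tau$ with $\Re(\tau)<0$.

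Let $\Psi_{\bm k}=\Phi_{\bm k}\Theta_{\bm k}$ and $\bm\rho=(N,N-1,\ldots,1)$. Iterating \eqref{Thetaeq} deep inside $\tA$ gives
\[
\Psi_{\bm k}(\bm t)=\mathcal A(\bm t)\Psi_{\bm k}(\bm t-\tau\bm\rho),
\]
where $\mathcal A$ is a product of shifted transport operators. By the identity theorem this holds on all of $\tA$. The right side extends $\Psi_{\bm k}$ meromorphically to $\tA+\tau\bm\rho\supset\tA$, and by repetition to $\bigcup_{n\geq0}(\tA+n\tau\bm\rho)=\C^N$. Again by the identity theorem, the extension is unique and satisfies \eqref{bqKZ}. This proves part {\bf b}.

\subsection{Asymptotics}
We return to the variables of Section \ref{sec:hol} and evaluate the integrand at $\bm\zeta=0$. By \eqref{L}, on $\C^2\otimes v_d$,
\[
L_s(-z-\tfrac\eta2)\to
\begin{cases}
\mathrm{diag}(\e^{d\eta},\e^{2\lambda_s-d\eta})&\text{as }\Re(z)\to+\infty,\\
\mathrm{diag}(\e^{-d\eta},\e^{d\eta-2\lambda_s})&\text{as }\Re(z)\to-\infty.
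\end{cases}
\]
Let $x=t_k+y$ and consider the action on $v_{d_1}\otimes\cdots\otimes v_{d_N}$. Write $S_k$ for the operator $v_d\mapsto v_{d+1}$ at site $k$. At $\bm\zeta=0$ all factors of $T(-x-\frac\eta2)$ are diagonal, and so are all factors of $T(x-\frac\eta2)$ except the $k$-th. Thus $\sB(x)\to0$, $\sD(x)\to\prod_s\e^{2\lambda_s-d_s\eta}$ and
\[
\sB(-x)\to\Bigl(\prod_{s<k}\e^{d_s\eta}\Bigr)\Bigl(\prod_{s>k}\e^{d_s\eta-2\lambda_s}\Bigr)\frac{\e^{(d_k+\frac12)\eta-\lambda_k}[\eta]}{[y+\lambda_k]}\,S_k .
\]
All the $d_s$ cancel in \eqref{onebody}, leaving
\[
\e^{-t_k}\tB(t_k+y)\big|_{\bm\zeta=0}=-\frac{\e^{\xi_-+2\sum_{s<k}\lambda_s}}{1-\e^{-2(y+\lambda_k)}}\,S_k .
\]
In the weight function, rewritten by \eqref{cancel}, every factor that depends on $\bm\zeta$ equals $1$ at $\bm\zeta=0$. The integrand of $\Theta_{\bm k}$ at $\bm\zeta=0$ is therefore
\begin{equation}\label{limit}
\prod_i\frac{-\e^{\xi_-+2\sum_{s<k_i}\lambda_s}\,\theta(\e^{2(y_i+\psi_{\bm k;i})})}{(\e^{2(\pm y_i-\lambda_{k_i})})_\infty}
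\prod_{i<j,\ k_i=k_j}h(y_i-y_j)\;\Omega_{\bm k}.
\end{equation}
This factorizes over the blocks $\{i\,|\,k_i=r\}$. If $i$ is the $m$-th element of the $r$-th block, then
\[
\psi_{\bm k;i}=\omega_{\bm k;r}+\tfrac\tau2+(2m-n_{\bm k}(r)-1)\eta .
\]
Each block is integrated by the following form of the $q$-Selberg integral of \cite{TV}, which we prove in Appendix \ref{app:Selberg}.

\begin{lem}\label{lem:Selberg}
Let $a,b,c,\kappa\in\C^\times$. Let $\rho_1,\ldots,\rho_n$ satisfy $|b|<\rho_m<|a|^{-1}$, and $|\kappa|\rho_{m'}<\rho_m$ for $m<m'$. The mean value $I_n(a,b,c)$ of
\[
\Delta(\bm z)=\prod_{m=1}^n\frac{\theta(c\kappa^{2m-n-1}z_m)}{(az_m,b/z_m)_\infty}
\prod_{m<m'}\Bigl(1-\frac{z_{m'}}{z_m}\Bigr)\frac{(p\kappa^{-1}z_{m'}/z_m)_\infty}{(\kappa z_{m'}/z_m)_\infty}
\]
over the torus $|z_m|=\rho_m$ equals
\[
P_n(a,b,c)=\prod_{m=1}^n\frac{(p\kappa^{-m},\,\kappa^{m-1}bc,\,\kappa^{m-1}pa/c)_\infty}{(p,\,p\kappa^{-1},\,\kappa^{m-1}ab)_\infty}.
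\]
\end{lem}

For the $r$-th block take $n=n_{\bm k}(r)$, $a=b=\e^{-2\lambda_r}$ and $c=q\e^{2\omega_{\bm k;r}}$, with the $\e^{2y_i}$ as variables. The conditions on the radii are those defining $\mathbb Y$. The integral of \eqref{limit} is $(\pi\sqrt{-1})^M$ times its mean value, so it equals $\nu_{\bm k}\Omega_{\bm k}$. This completes the proof of part {\bf c}.

\subsection{Completeness}
Let $W(\bm t)$ be the determinant of the vectors $\Theta_{\bm k}(\bm t)$ in the basis $\{\Omega_{\bm k}\}$. It is a power series in $\bm\zeta$ with constant term $\nu=\prod_{\bm k}\nu_{\bm k}$.

If $\nu\neq0$, the matrix $Y$ with columns $\Psi_{\bm k}$ is invertible over the meromorphic functions. A function $\Psi$ then solves \eqref{bqKZ} exactly when $Y^{-1}\Psi$ is $\tau\Z^N$-periodic, so the $\Psi_{\bm k}$ form a basis. Since $\omega_{\bm k;r}$ does not involve $\tau$, formula \eqref{nu} shows that $\nu\neq0$ for all but countably many $\tau$.

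For the converse, suppose the $\Psi_{\bm k}$ form a basis. If $W=0$, take a linear relation among them with meromorphic coefficients, with as few terms as possible and with one coefficient equal to $1$. Comparing its shift by $\tau\bm e_r$ with its image under $\mathcal A_r$ shows that all coefficients are periodic, a contradiction. So $W\neq0$.

By \eqref{Thetaeq}, $W(\bm t+\tau\bm e_r)=m_r(\bm t)W(\bm t)$ with $m_r=\det\mathcal A_r/\prod_{\bm k}\varphi_{\bm k;r}$. The determinant of each factor in \eqref{transport} is a nonzero rational function of the exponential of its argument. Hence near $\bm\zeta=0$,
\[
m_r(\bm t)=A\,\e^{n\tau/2+(\mu,\bm t)}\bigl(1+O(\bm\zeta)\bigr),
\]
with $A\in\C^\times$, $n\in\Z$ and $\mu\in\Z^N$ independent of $\tau$. For those $\tau$ with $\nu\neq0$ we have $m_r\to1$ as $\bm\zeta\to0$. This forces $A=1$, $n=0$ and $\mu=0$, so $m_r=1+O(\bm\zeta)$ for every $\tau$. Let $\e^{-(\alpha,\bm t)}$ be a monomial of $W$ of lowest degree in $\bm\zeta$. Comparing its coefficients in the difference equations for $W$ gives $q^{-\alpha_r}=1$ for all $r$. So $\alpha=0$, that is, $\nu\neq0$. This proves part {\bf d}.

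\appendix

\section{The $q$-Selberg integral}\label{app:Selberg}

We prove Lemma \ref{lem:Selberg} by induction on $n$, the case $n=0$ being trivial. As the constant term of a Laurent series, $I_n$ does not depend on the radii. It is holomorphic in $(a,b,c,\kappa)$, and the admissible parameters form a connected open set because the conditions are linear in the logarithms of the moduli. So we may assume that all $\rho_m=1$, that
\[
|a|<|p|,\qquad |b|<1,\qquad |\kappa|<|p|,\qquad |c|<|p\kappa^{n-1}|,
\]
and that no positive power of $\kappa$ is a power of $p$.

Write $z=\e^{2y}$ and $\kappa=\e^{2\eta}$. In this appendix $\langle Q\rangle$ denotes the mean value of $\Delta Q$. By \eqref{hshift}, the substitution $z_j\mapsto z_j/p$ turns
\[
\Delta\cdot(1-az_j)\prod_{i\neq j}f(y_j-y_i)\qquad\text{into}\qquad
\Delta\cdot\frac cp\,(b-z_j)\prod_{i\neq j}f(y_i-y_j).
\]
Indeed, the pair factors contribute $\kappa^{n-2j+1}$ and the theta function contributes $\kappa^{2j-n-1}$. The first function is holomorphic for $1\leq|z_j|\leq|p|^{-1}$, since the poles of $f$ are cancelled by zeros of $\Delta$. Multiply by a symmetric function $Q$ of the other variables, take mean values and sum over $j$. With $X=1-az$ this gives
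\[
\langle X*Q\rangle=\frac cp\,\langle Q*(b-z)\rangle
\]
for every shuffle product $Q$ of $n-1$ polynomials in $z$.

Let $\mathbf 1$ be the constant function of one variable, and put $\mu_m=\langle X^{*m}*\mathbf 1^{*(n-m)}\rangle$. Take $Q=X^{*m}*\mathbf 1^{*k}$ with $k=n-1-m$. By \eqref{plane},
\[
\mathbf 1^{*k}*(b-z)=(b-\kappa^{-k}z)*\mathbf 1^{*k}=\frac{1}{a\kappa^k}\bigl(X-(1-\kappa^kab)\mathbf 1\bigr)*\mathbf 1^{*k}.
\]
Therefore
\[
(1-\kappa^kpa/c)\,\mu_{m+1}=(1-\kappa^kab)\,\mu_m .
\]
By \eqref{power}, $\mu_0=n!_\eta\,I_n(a,b,c)$ and $\mu_n=n!_\eta\,I_n(pa,b,c)$. It follows that $I_n/P_n$ is invariant under $a\mapsto pa$. It is regular at $a=0$, so it does not depend on $a$.

Choose $a=c\kappa^{1-n}$. The factor of $\Delta$ with $m=1$ becomes $(p/(az_1))_\infty/(b/z_1)_\infty$. So $\Delta$ is holomorphic in $z_1^{-1}$ on the closed unit disc, and its mean over $z_1$ is its value at $z_1=\infty$. This gives $I_n(a,b,c)=I_{n-1}(a,b,c\kappa)$. At the same point $P_n$ is nonzero, and the products telescope to
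\[
\frac{P_n(a,b,c)}{P_{n-1}(a,b,c\kappa)}=\frac{(p\kappa^{-n})_\infty}{(p,p\kappa^{-1})_\infty}\cdot
\frac{(bc)_\infty}{(\kappa^{n-1}ab)_\infty}\cdot\frac{(p,p\kappa^{-1})_\infty}{(p\kappa^{-n})_\infty}=1 .
\]
By induction $I_n=P_n$. \qed

\section{Decompositions of the Bethe vectors}\label{app:Bethe}

We prove Proposition \ref{prop:Bethe}. The RLL relation gives
\begin{equation}\label{DB}
\sD(y_0)\sB(y)=f(y-y_0)\sB(y)\sD(y_0)+\frac{[\eta]}{[y_0-y]}\sB(y_0)\sD(y)
\end{equation}
and the basic formulas of the algebraic Bethe ansatz \cite[Chapter VII]{KBI}. With $\bB(I)=\prod_{i\in I}\sB(y_i)\Omega$ and $I_k=I\setminus\{k\}$, these read
\begin{equation}\label{ABA}
\begin{aligned}
\sA(y_0)\bB(I)={}&\prod_{i\in I}f(y_0-y_i)\,\bB(I)\\
&-\sum_{k\in I}\frac{[\eta]}{[y_0-y_k]}\prod_{i\in I_k}f(y_k-y_i)\,\sB(y_0)\bB(I_k),\\
\sD(y_0)\bB(I)={}&\delta(y_0)\prod_{i\in I}f(y_i-y_0)\,\bB(I)\\
&+\sum_{k\in I}\frac{[\eta]\,\delta(y_k)}{[y_0-y_k]}\prod_{i\in I_k}f(y_i-y_k)\,\sB(y_0)\bB(I_k).
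\end{aligned}
\end{equation}
As usual, the terms of the sums over $k$ are called unwanted.

\subsection{Ordinary Bethe vectors}
Let a subscript $N$ refer to the chain consisting of the last site alone, so that $\sB=\sA'\otimes\sB_N+\sB'\otimes\sD_N$. The formula of \cite{IK} is
\begin{gather*}
\bB_M(\bm y)=\sum_{I\sqcup J=\{1,\ldots,M\}}c(I,J)\,\bB'(I)\otimes\bB_N(J),\\
c(I,J)=\prod_{i\in I}\Bigl(\delta_N(y_i)\prod_{j\in J}f(y_j-y_i)\Bigr).
\end{gather*}
To prove it by induction, apply $\sB(y_0)$ and use \eqref{ABA}. The wanted terms give the formula with $0$ adjoined to $J$ or to $I$. Fix $k$ and a decomposition $I\sqcup J$ of the other indices. The unwanted vector $\bB'(I\cup\{0\})\otimes\bB_N(J\cup\{0\})$ occurs twice, with total coefficient
\[
\frac{[\eta]}{[y_0-y_k]}\Bigl(c(I,J\cup\{k\})\,\delta_N(y_k)\prod_{j\in J}f(y_j-y_k)-c(I\cup\{k\},J)\prod_{i\in I}f(y_k-y_i)\Bigr).
\]
This is zero, which completes the induction. By \eqref{L}, for $\#J=d$,
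\[
\bB_N(J)=(-[\eta])^d\,\e^{d^2\eta/2-d\lambda_N}\prod_{j\in J}\frac{\delta_N(y_j)}{[y_j+t_N+\lambda_N]}\;v_d .
\]
Now \eqref{lastsite} follows from \eqref{power}.

\subsection{Boundary Bethe vectors}
From \eqref{L} and $L_s(x)^{-1}=L_s(-x)$ one reads off, for a single site,
\[
T(x+\tfrac\eta2)^{-1}=\frac1{\delta(-x)}\begin{pmatrix}\sD(-x)&-\sB(-x)\\-\sC(-x)&\sA(-x)\end{pmatrix}.
\]
The same holds for $N$ sites, because entries at different sites commute and taking adjugates reverses products. Hence
\[
f(2x)[\eta]\,\tB(x)=[\txi_--x]\,\sD(-x)\sB(x)-[\txi_-+x+\eta]\,\sB(-x)\sD(x).
\]
Formula \eqref{onebody} follows from \eqref{DB} and the identity
\[
[\eta][\txi_--x]+[2x][\txi_-+x+\eta]=[2x+\eta][\txi_-+x].
\]

Formula \eqref{signs} is the boundary-bulk decomposition of \cite[Proposition 3.4]{KKMNST} and \cite[Proposition 4.1]{RSV}. For its proof by induction, apply $\tB(x_0)$ to the right side, using \eqref{onebody} and \eqref{ABA}, and write $y_0=\epsilon_0x_0$. The wanted terms give \eqref{signs} for $M+1$ variables. In the $k$-th unwanted term, the factors that involve $y_0$ or $y_k$ are
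\[
\epsilon_0\epsilon_k\frac{[\txi_--y_0][\txi_--y_k]}{[y_0+y_k]}\quad\text{and}\quad
\delta(\pm y_k)\Bigl(\prod_{i\neq0,k}f(y_i\pm y_k)\Bigr)\sB(y_0)\sB(-y_0).
\]
The second expression does not depend on $\epsilon_0$ or $\epsilon_k$. The sum of the first over $\epsilon_k$ is $-\epsilon_0[2x_k][\txi_-\pm x_0]/[x_0\pm x_k]$, and the sum of this over $\epsilon_0$ is zero. So the unwanted terms cancel. \qed

\begin{thebibliography}{KKMNST}

\bibitem[Ao]{Ao} K. Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem[Ch]{Ch} I. Cherednik, \emph{Quantum Knizhnik-Zamolodchikov equations and affine root systems}, Comm. Math. Phys. \textbf{150} (1992), 109--136.

\bibitem[FO]{FO} B. Feigin, A. Odesskii, \emph{A family of elliptic algebras}, Int. Math. Res. Not. (1997), no. 11, 531--539.

\bibitem[FR]{FR} I. Frenkel, N. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

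\bibitem[IF]{IF} M. Ito, P.J. Forrester, \emph{$q$-Selberg extensions of Gasper's two stage $q$-beta integrals}, arXiv:2606.01140.

\bibitem[IK]{IK} A.G. Izergin, V.E. Korepin, \emph{The quantum inverse scattering method approach to correlation functions}, Comm. Math. Phys. \textbf{94} (1984), 67--92.

\bibitem[JKKMW]{JKKMW} M. Jimbo, R. Kedem, H. Konno, T. Miwa, R. Weston, \emph{Difference equations in spin chains with a boundary}, Nucl. Phys. B \textbf{448} (1995), 429--456.

\bibitem[KKMNST]{KKMNST} N. Kitanine, K. Kozlowski, J.M. Maillet, G. Niccoli, N.A. Slavnov, V. Terras, \emph{Correlation functions of the open XXZ chain I}, J. Stat. Mech. (2007), P10009; arXiv:0707.1995.

\bibitem[KBI]{KBI} V.E. Korepin, N.M. Bogoliubov, A.G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press, 1993.

\bibitem[RSV]{RSV} N. Reshetikhin, J. Stokman, B. Vlaar, \emph{Boundary quantum Knizhnik-Zamolodchikov equations and Bethe vectors}, Comm. Math. Phys. \textbf{336} (2015), 953--986; arXiv:1305.1113.

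\bibitem[RSV2]{RSV2} N. Reshetikhin, J. Stokman, B. Vlaar, \emph{Boundary quantum Knizhnik-Zamolodchikov equations and fusion}, Ann. Henri Poincar\'e \textbf{17} (2016), 137--177; arXiv:1404.5492.

\bibitem[RSV3]{RSV3} N. Reshetikhin, J. Stokman, B. Vlaar, \emph{Integral solutions to boundary quantum Knizhnik-Zamolodchikov equations}, arXiv:1602.08457, version of February 2016.

\bibitem[Sk]{Sk} E.K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[TV]{TV} V. Tarasov, A. Varchenko, \emph{Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups}, Ast\'erisque \textbf{246} (1997); arXiv:q-alg/9703044.

\end{thebibliography}
\end{document}
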